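\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\z}{\mathrm{z}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\vac}{|0\rangle}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\izw}{\iota_{\z,\w}}
\newcommand{\iwz}{\iota_{\w,\z}}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A Short Proof of the Jacobi Identity]
{A Short Proof of the Jacobi Identity for Vertex Algebras in Higher Dimensions}
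\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the Jacobi identity of Bakalov and Nikolov for vertex algebras
over $\CC^D$ directly from the axioms. Its three terms are read off from a
single formal power series, the regularized product of three fields on the
vacuum. We also prove the converse theorem without the residue functional,
using only integer powers of $(\z-\w)^2$ as test functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

Vertex algebras, introduced by R.~E.~Borcherds \cite{B1}, describe the chiral
fields of two--dimensional conformal field theory. They can be axiomatized
either by \emph{locality} and translation invariance, or by a \emph{Jacobi
identity} (see the books \cite{FLM,K,FB,LL}). N.~M.~Nikolov \cite{N05}
extended the first system of axioms to any space--time dimension $D$, with
fields having poles on the light cone $\z^2=0$, in order to study globally
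conformal invariant quantum field theory. (For other higher--dimensional
notions see \cite{B2,L2,Mo}.) The second system was extended by B.~Bakalov
and Nikolov. Their main result is a Jacobi identity for every $D$
\cite[Theorem~5.5]{BN}, which is complemented by a converse
\cite[Theorem~5.10]{BN}. A survey is given in \cite{Ba}, and later
developments in \cite{BN2}.

The proof in \cite{BN} is the only one we know of for $D>1$. It takes from
\cite[Proposition~4.2, Theorem~4.3]{N05} the fact that the two products and
the iterate of a pair of fields are expansions of one localized series. In
\cite{N05} this associativity theorem is reached after a theory of operator
product expansions and a uniqueness theorem. The poles of the localized
series are then determined by a separate lemma \cite[Lemma~5.2]{BN}, which
rests on the theory of polylocal fields. The alternative suggested in
\cite[Remark~5.1]{BN} also starts from associativity. The converse uses in
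addition a higher--dimensional residue functional.

For $D=1$ there are two standard ways to pass from locality to the Jacobi
identity. One combines Dong's Lemma with Goddard's uniqueness theorem
(see \cite{G,K}). The other is shorter and is the closest antecedent of our
argument (see \cite{FHL,L1,FB,LL}, and \cite{L2} for poles along coordinate
hyperplanes). There one first proves skew--symmetry and the conjugation
formula $e^{wT}a(z)e^{-wT}=\iota_{z,w}\,a(z+w)$. One then rewrites both
$a(z+w)b(w)c$ and $(a(z)b)(w)c$ by skew--symmetry, and compares them by the
locality of $a$ and $c$. Finally the shifted product, which is an expansion of
an expansion, has to be matched with the original one.

In the present paper we clear all denominators at the outset and keep the
vacuum in the formulas. For suitable integers $N_{ij}$, the expression
\[
P(\z_1,\z_2,\z_3)=\prod_{i<j}\bigl((\z_i-\z_j)^2\bigr)^{N_{ij}}\,
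a(\z_1)\,b(\z_2)\,c(\z_3)\,\vac
\]
is an ordinary power series, on which $e^{\uu\cdot\T}$ acts by shifting the
variables. Its value at $\z_3=0$ gives the two products, and the equality
\[
P(\uu+\x,\uu,0)=e^{\uu\cdot\T}\,P(\x,0,-\uu)
\]
gives the iterate. The Jacobi identity follows on dividing by the prefactor.
The bounds on the poles are the exponents $N_{ij}$ chosen at the start, so
they require no proof. We need no operator product expansion, uniqueness
theorem or polylocal fields. Since only a power series is shifted, the
conjugation formula and the repeated expansions of the one--dimensional
argument disappear as well.

The symmetry and translation invariance of multi--point series on the vacuum
(Lemma~\ref{lem} below) are well known. They appear in various forms in
\cite{FB,B2,S,Br} and, for the present class of algebras, in
\cite[Sect.~10.2]{N19}. The idea of permuting all three arguments goes back
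to the $S_3$--symmetry of \cite{FHL}. Our contribution is to deduce the full
higher--dimensional identity from this lemma alone. From \cite{N05,BN} we
take only the formal setting needed to state the theorems.

Sect.~\ref{s2} describes that setting. Sect.~\ref{s3} contains the axioms and
the lemma on products of fields. The Jacobi identity and its converse are
proved in Sect.~\ref{s4}, and Sect.~\ref{s5} comments on the method.

\section{Spaces of Formal Series}\label{s2}

This section recalls from \cite{N05,BN} the spaces in which the axioms and the
Jacobi identity are formulated. All vector spaces are over $\CC$.

\subsection{Notation}\label{s2.1}
Let $D\geqslant1$. The letters $\x,\z,\w,\uu,\z_i$ stand for $D$--tuples of
formal variables, such as $\z=(z^1,\dots,z^D)$. We put
$\z\cdot\w=\sum_\alpha z^\alpha w^\alpha$ and write
\[
q(\z):=\z\cdot\z
\]
for the polynomial denoted by $\z^2$ above and in \cite{BN}.

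Choose bases $\{h_{m,\sigma}\}_\sigma$ of the homogeneous harmonic polynomials
of each degree $m$, with $h_{0,1}=1$. By the classical harmonic decomposition,
the products $q^k h_{m,\sigma}$ with $k\geqslant0$ form a basis of $\CC[\z]$.
A \textbf{formal distribution} with values in a vector space $W$ is an
arbitrary series
\begin{equation}\label{dist}
\phi(\z)=\sum_{k\in\ZZ}\,\sum_{m,\sigma}\,
\phi_{k,m,\sigma}\;q(\z)^k\,h_{m,\sigma}(\z)\,,
\qquad \phi_{k,m,\sigma}\in W .
\end{equation}
Its coefficients are called \textbf{modes}, and $\phi_{0,0,1}$ is the
\textbf{constant mode}. Partial derivatives and multiplication by
polynomials or by $q^{-1}$ change $k$ and $m$ by bounded amounts, so they act
termwise and obey the usual rules. Distributions in several variables are
defined by iteration.

A distribution is \textbf{regular} in $\z$ if its modes with $k<0$ vanish,
that is, if it is a power series in $\z$. Its value at $\z=0$ is then its
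constant mode. Since regularity is a condition on individual modes, a
distribution that is regular in each of its variables $\z_1,\dots,\z_n$
belongs to the space $W\ps{\z_1,\dots,\z_n}$ of formal power series. We set
$W\ps{\z}_q:=\bigcup_{N\geqslant0}q(\z)^{-N}\,W\ps{\z}$.

\subsection{Formal Expansions}\label{s2.2}
In general, a subscript $f$ on a space of power series means that the integer
powers of $f$ are adjoined, and a subscript $f^{\RR}$ that its real powers are
adjoined. Only finite sums are allowed, and the powers satisfy
$f^\beta f^\gamma=f^{\beta+\gamma}$, $f^0=1$, $f^1=f$. Put
\[
\cR(W):=W\ps{\z,\w}_{q(\z)^\RR\,q(\w)^\RR\,q(\z-\w)^\RR}\,.
\]
The \textbf{expansion}
\[
\izw\colon\ \cR(W)\longrightarrow W\ps{\z}_{q^\RR}\ps{\w}_{q^\RR}
\]
replaces $q(\z-\w)^\gamma$ by its Taylor series
$e^{-\w\cdot\partial_\z}q(\z)^\gamma$ and leaves the other factors unchanged.
For $W=\CC$ the target is a ring. In general it is a module over this ring,
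and
\begin{equation}\label{mult}
\izw(HF)=(\izw H)\,(\izw F)\,,\qquad H\in\cR(W),\ F\in\cR(\CC).
\end{equation}
Exchanging $\z$ and $\w$ defines $\iwz$. Both targets consist of distributions
as in \eqref{dist}, now with real exponents $k$, so the difference
$\izw-\iwz$ makes sense. It vanishes on $W\ps{\z,\w}$.

The Jacobi identity involves a third variable $\uu$, which is eventually set
equal to $\w$. For a vector space $V$, let
\[
\cU:=V\ps{\z,\w,\uu}_{q(\z)^\RR\,q(\w)^\RR\,q(\z-\w)^\RR\,q(\uu)}
\ \subset\ \cR\bigl(V\ps{\uu}_q\bigr).
\]
If $H\in\cU$ and $\iota$ is either expansion, then each mode of $\iota H$ with
respect to $\z$ lies in $V\ps{\w,\uu}_{q(\w)^\RR\,q(\uu)}$. Hence we may put
$\uu=\w$ mode by mode. The expansions affect only the factors
$q(\z-\w)^\gamma$, which do not contain $\uu$, and therefore
\begin{equation}\label{subst}
\bigl[\iota H\bigr]_{\uu=\w}=\iota\bigl(H|_{\uu=\w}\bigr)\,,\qquad H\in\cU .
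\end{equation}

\section{Fields and Locality}\label{s3}

In this section we state the axioms and prove the lemma on which the Jacobi
identity rests.

\subsection{Definition of Vertex Algebra}\label{s3.1}
Let $V$ be a superspace. We denote by $p_a$ the parity of a homogeneous vector
$a$, and by $[\,\cdot\,,\cdot\,]$ the supercommutator. A \textbf{field} is an
$(\End V)$--valued formal distribution $a(\z)$ such that
$a(\z)v\in V\ps{\z}_q$ for all $v\in V$. For two fields we thus have
$a(\z)\,b(\w)\,v\in V\ps{\z}_q\ps{\w}_q$.

\begin{definition}[\cite{N05,BN}]\label{def}
A \textbf{vertex algebra} over $\CC^D$ consists of a superspace $V$, an even
vector $\vac$, commuting even operators $\T=(T_1,\dots,T_D)$ annihilating
$\vac$, and a parity preserving linear map $a\mapsto a(\z)$ from $V$ to fields
on $V$. For all $a,b\in V$ one requires:
\begin{enumerate}
\item[(a)] (\emph{vacuum}) $a(\z)\vac$ is regular and equals $a$ at $\z=0$;
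\item[(b)] (\emph{translation invariance})
$[T_\alpha,a(\z)]=\partial_{z^\alpha}a(\z)$ for $\alpha=1,\dots,D$;
\item[(c)] (\emph{locality}) $q(\z-\w)^N\,[a(\z),b(\w)]=0$ for some integer
$N\geqslant0$.
\end{enumerate}
The least $N$ in (c) is denoted by $N(a,b)$.
\end{definition}

\begin{remark}
The regularity in (a) is explicit in \cite{N05} and implicit in
\cite[Definition~4.1]{BN}. It is no restriction, because by (b) the series
$\phi=a(\z)\vac$ satisfies $\partial_{z^1}\phi=T_1\phi$. For $D=1$ this
excludes a pole, whose order would be raised by $\partial_{z^1}$ but not by
$T_1$. For $D>1$, writing $\phi=q^{-k}f$ with $f\in V\ps{\z}$, we get
$2k\,z^1f=q\,(\partial_{z^1}f-T_1f)$. As $q$ and $z^1$ are coprime, $q$ divides
$f$ whenever $k>0$, so $k$ can be lowered to $0$.
\end{remark}

\subsection{Products of Fields on the Vacuum}\label{s3.2}
Let $a_1,\dots,a_n$ be homogeneous elements of a vertex algebra $V$. Choose
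integers $N_{ij}\geqslant N(a_i,a_j)$ and consider the distribution
\begin{equation}\label{P}
P(\z_1,\dots,\z_n):=\prod_{i<j}q(\z_i-\z_j)^{N_{ij}}\;
a_1(\z_1)\cdots a_n(\z_n)\,\vac .
\end{equation}
By locality, the fields in \eqref{P} may be written in any order, with a sign
$-1$ for each exchange of two odd fields.

\begin{lemma}\label{lem}
The distribution $P$ belongs to $V\ps{\z_1,\dots,\z_n}$, and
\begin{equation}\label{shift}
P(\z_1+\uu,\dots,\z_n+\uu)=e^{\uu\cdot\T}\,P(\z_1,\dots,\z_n)\,.
\end{equation}
\end{lemma}

\begin{proof}
Moving $a_i(\z_i)$ next to the vacuum shows that $P$ is regular in $\z_i$.
This holds for each $i$, so $P$ is a power series. The operator
$\partial_{z_1^\alpha}+\dots+\partial_{z_n^\alpha}$ annihilates the prefactor
in \eqref{P}. Hence translation invariance and $T_\alpha\vac=0$ give
\[
T_\alpha P=(\partial_{z_1^\alpha}+\dots+\partial_{z_n^\alpha})\,P .
\]
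Since the $T_\alpha$ commute with partial derivatives, this relation can be
iterated, and \eqref{shift} is Taylor's formula for the power series $P$.
\end{proof}

To evaluate $P$ at $\z_i=0$, we move $a_i(\z_i)$ next to the vacuum and replace
$a_i(\z_i)\vac$ by $a_i$. For two homogeneous elements $v,c$ this gives
\[
P(\uu,0)=q(\uu)^{N_{12}}\,v(\uu)\,c\,,\qquad
P(0,-\uu)=(-1)^{p_vp_c}\,q(\uu)^{N_{12}}\,c(-\uu)\,v\,.
\]
Linear substitutions are allowed in \eqref{shift}, as in any identity of power
series. Thus $P(\uu,0)=e^{\uu\cdot\T}P(0,-\uu)$, and we recover the familiar
\emph{skew--symmetry}
\begin{equation}\label{skew}
v(\uu)\,c=(-1)^{p_vp_c}\,e^{\uu\cdot\T}\,c(-\uu)\,v
\qquad\text{in }\ V\ps{\uu}_q\,.
\end{equation}

\section{Jacobi Identity}\label{s4}

We now repeat the last computation with three fields and obtain the Jacobi
identity. The converse is treated at the end of the section.

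\subsection{The Three--Point Series}\label{s4.1}
Let $a,b,c$ be elements of a vertex algebra $V$, with $a$ and $b$ homogeneous.
Take integers $L\geqslant N(a,c)$, $M\geqslant N(b,c)$, $N\geqslant N(a,b)$,
and put
\[
Q(\z,\w):=q(\z)^L\,q(\w)^M\,q(\z-\w)^N .
\]
The iterate $(a(\x)b)(\uu)\,c\in V\ps{\uu}_q\ps{\x}_q$ is defined by applying
$v\mapsto v(\uu)c$ to each mode $v$ of $a(\x)b$.

\begin{proposition}[``Commutativity and associativity'']\label{prop}
There is a power series $\psi\in V\ps{\z,\w}$ such that
\begin{align}
\psi(\z,\w)&=Q(\z,\w)\;a(\z)\,b(\w)\,c\,,\label{ab}\\
\psi(\z,\w)&=(-1)^{p_ap_b}\,Q(\z,\w)\;b(\w)\,a(\z)\,c\,,\label{ba}\\
\psi(\uu+\x,\uu)&=Q(\uu+\x,\uu)\;\bigl(a(\x)\,b\bigr)(\uu)\,c\,.\label{it}
\end{align}
\end{proposition}

\begin{proof}
The exponents $L$ and $M$ serve for both parity components of $c$, so we may
assume that $c$ is homogeneous. Form the series \eqref{P} for $a,b,c$ with
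$N_{12}=N$, $N_{13}=L$, $N_{23}=M$, and let $\psi(\z,\w):=P(\z,\w,0)$. The
orderings $a,b,c$ and $b,a,c$ of the fields give \eqref{ab} and \eqref{ba}.
The ordering $c,a,b$ gives
\[
P(\x,0,-\uu)=(-1)^{(p_a+p_b)p_c}\,Q(\uu+\x,\uu)\;c(-\uu)\,a(\x)\,b
\]
in $V\ps{\uu}_q\ps{\x}_q$. Apply $e^{\uu\cdot\T}$, which acts on this space
mode by mode in $\x$ and commutes with multiplication by polynomials. By
\eqref{shift}, the left--hand side becomes $P(\uu+\x,\uu,0)=\psi(\uu+\x,\uu)$.
By \eqref{skew}, applied to each mode $v$ of $a(\x)b$, the right--hand side
becomes that of \eqref{it}.
\end{proof}

\subsection{Jacobi Identity}\label{s4.2}
Putting $\x=\z-\w$ in the iterate yields an element of $\cR(V\ps{\uu}_q)$, to
which both expansions apply. The following is \cite[Theorem~5.5]{BN}.

\begin{theorem}[``Jacobi identity'']\label{main}
Let $a,b,c$ be elements of a vertex algebra over $\CC^D$, with $a$ and $b$
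homogeneous. For all integers $L\geqslant N(a,c)$ and all
$F\in\CC\ps{\z,\w}_{q(\z)^\RR\,q(\w)^\RR\,q(\z-\w)^\RR}$,
\begin{equation}\label{jac}
\begin{split}
&a(\z)\,b(\w)\,c\;\izw F-(-1)^{p_ap_b}\,b(\w)\,a(\z)\,c\;\iwz F\\
&\quad=q(\z)^{-L}\Bigl[\,q(\uu+\z-\w)^L\,(\izw-\iwz)
\Bigl(\bigl(a(\z-\w)\,b\bigr)(\uu)\,c\;F\Bigr)\Bigr]_{\uu=\w}.
\end{split}
\end{equation}
The series in square brackets lies in $(\izw-\iwz)\,\cU$, so that the
substitution $\uu=\w$ is defined.
\end{theorem}

\begin{proof}
Divide \eqref{it} by $q(\uu)^Mq(\x)^N$, put $\x=\z-\w$, and multiply by $F$:
\[
H:=q(\uu+\z-\w)^L\,\bigl(a(\z-\w)\,b\bigr)(\uu)\,c\;F
=\frac{\psi(\uu+\z-\w,\uu)\,F}{q(\uu)^M\,q(\z-\w)^N}\ \in\ \cU .
\]
The expansions commute with multiplication by polynomials, so the square
bracket in \eqref{jac} equals $(\izw-\iwz)H$. Since
$q(\z)^{-L}H|_{\uu=\w}=\psi F/Q$, formula \eqref{subst} shows that the
right--hand side of \eqref{jac} is
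\[
\izw(\psi F/Q)-\iwz(\psi F/Q)\,.
\]
Now multiply \eqref{ab} by $\izw(F/Q)$ and \eqref{ba} by $\iwz(F/Q)$.
By \eqref{mult}, the results are
\[
\izw(\psi F/Q)=a(\z)\,b(\w)\,c\;\izw F,\quad
\iwz(\psi F/Q)=(-1)^{p_ap_b}\,b(\w)\,a(\z)\,c\;\iwz F,
\]
and their difference is the left--hand side of \eqref{jac}.
\end{proof}

\begin{remark}\label{poles}
If $q(\x)^n\,a(\x)b$ is regular, where $n\geqslant0$, then for $F=q(\z-\w)^n$
the operator $\izw-\iwz$ in \eqref{jac} acts on a power series in $\z,\w$ and
gives zero. Thus \eqref{jac} implies $q(\z-\w)^n[a(\z),b(\w)]=0$. On the other
hand, $q(\x)^{N(a,b)}a(\x)b$ is regular, being the value $P(\x,0)$ of a
two--point series. So $N(a,b)$ is the order of the pole of $a(\x)b$. This is
\cite[Lemma~5.2]{BN}, obtained here as a consequence of the Jacobi identity.
\end{remark}

\subsection{The Jacobi Identity As an Axiom}\label{s4.3}
The next statement contains \cite[Theorem~5.10]{BN}. There the constant mode of
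a distribution $\phi$ is written as
$\operatorname{Res}_\z q(\z)^{-D/2}\phi(\z)$, and \eqref{jac} is assumed for a
larger class of $F$, which for odd $D$ includes half--integer powers of
$q(\z-\w)$. We follow the plan of \cite{BN}, deriving associativity first and
then the axioms. In place of residues we use the fact that a distribution
divisible by every power of $q(\z)$ is zero.

\begin{theorem}\label{conv}
Let $V$ be a superspace with an even vector $\vac$ and a parity preserving
linear map $a\mapsto a(\z)$ to fields on $V$. Suppose that:
\begin{enumerate}
\item[(a)] the field of\/ $\vac$ is the identity, and the constant mode of
$a(\z)\vac$ is $a$ for every $a\in V$;
\item[(b)] for all $a,b,c\in V$ with $a,b$ homogeneous, there is an integer
$L\geqslant0$ such that for every $F=q(\z-\w)^n$, $n\in\ZZ$, the square bracket
in \eqref{jac} lies in $(\izw-\iwz)\,\cU$ and \eqref{jac} holds.
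\end{enumerate}
Then $V$ is a vertex algebra over $\CC^D$ for a unique choice of
$T_1,\dots,T_D$.
\end{theorem}

\begin{proof}
\emph{Locality} follows from \eqref{jac} as in Remark~\ref{poles}.

\emph{Associativity.} Condition (b) persists when $L$ is increased, because
$q(\uu+\z-\w)$ becomes $q(\z)$ at $\uu=\w$. So assume that $q(\z)^La(\z)c$ is
regular, and put
\[
A(\z,\w):=q(\z)^L\,a(\z)\,b(\w)\,c\,,\qquad
G(\x,\uu):=q(\uu+\x)^L\,\bigl(a(\x)\,b\bigr)(\uu)\,c\,.
\]
We claim that
\begin{equation}\label{assoc}
e^{\w\cdot\partial_\z}A(\z,\w)=G(\z,\w)\,.
\end{equation}
Write $\equiv$ for equality modulo distributions regular in $\z$. Fix $n>0$,
and let $S(\x,\uu)$ be the sum of those terms of $q(\x)^{-n}G(\x,\uu)$ that
carry a negative power of $q(\x)$ in the sense of \eqref{dist}. For
$F=q(\z-\w)^{-n}$ the other terms do not contribute to the square bracket in
\eqref{jac}, which therefore equals
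\[
(\izw-\iwz)\,S(\z-\w,\uu)\ \equiv\ e^{-\w\cdot\partial_\z}S(\z,\uu)\,.
\]
Taking the constant mode in $\w$, we see that every nonzero mode of $S$ is a
mode of the bracket. By (b), the powers of $q(\uu)$ in $S$ are then bounded
below. Hence $S(\z-\w,\uu)\in\cU$, and \eqref{subst} applies to it. Multiply
\eqref{jac} by $q(\z)^L$. The terms containing $\iwz$ are now regular in $\z$
on both sides, so
\[
A(\z,\w)\;\izw\,q(\z-\w)^{-n}\ \equiv\ e^{-\w\cdot\partial_\z}S(\z,\w)\,.
\]
Both sides lie in $V\ps{\z}_q\ps{\w}_q$, where $e^{\w\cdot\partial_\z}$ is
defined, respects products, and preserves regularity in $\z$. Applying it, we
get
\[
q(\z)^{-n}\,e^{\w\cdot\partial_\z}A(\z,\w)\ \equiv\ S(\z,\w)\ \equiv\
q(\z)^{-n}\,G(\z,\w)\,.
\]
So the difference of the two sides of \eqref{assoc} contains no power
$q(\z)^k$ with $k<n$. As $n$ is arbitrary, \eqref{assoc} follows.

\emph{Vacuum.} For $b=c=\vac$ we have $A=q(\z)^La(\z)\vac\in V\ps{\z}$. By
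\eqref{assoc}, the series $q(\z+\w)^L\,(a(\z)\vac)(\w)\vac$ is regular in $\z$.
Since $q(\z+\w)$ is invertible in $\CC\ps{\w}_q\ps{\z}$, the series
$(a(\z)\vac)(\w)\vac\in V\ps{\w}_q\ps{\z}_q$ is itself regular in $\z$. By (a),
its constant mode in $\w$ is $a(\z)\vac$. Hence $a(\z)\vac$ is regular, and its
value at $0$ is $a$.

\emph{Translation invariance.} The axioms force the definition
$T_\alpha a:=\partial_{z^\alpha}a(\z)\vac|_{\z=0}$. These operators are even
and annihilate $\vac$. For $c=\vac$, we may cancel $q(\z+\w)^L$ in
\eqref{assoc} within the $\CC\ps{\z}_q\ps{\w}$--module $V\ps{\z}_q\ps{\w}$.
This leaves
\[
e^{\w\cdot\partial_\z}\,a(\z)\,b(\w)\vac=\bigl(a(\z)\,b\bigr)(\w)\vac\,.
\]
The coefficient of $w^\alpha$ reads
$\partial_{z^\alpha}a(\z)\,b+a(\z)\,T_\alpha b=T_\alpha\,a(\z)\,b$, which is
translation invariance. It implies
$T_\alpha T_\beta\,a=\partial_{z^\alpha}\partial_{z^\beta}\,a(\z)\vac|_{\z=0}$,
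so the $T_\alpha$ commute.
\end{proof}

\section{Concluding Remarks}\label{s5}

H.~Li \cite{L1,L2} has stressed the analogy between locality and the following
fact: a unital algebra whose left multiplications commute is commutative and
associative. Indeed, $vc=v(c1)=c(v1)=cv$, and then
\[
a(bc)=a(b(c1))=c(a(b1))=(ab)c\,.
\]
Formulas \eqref{skew} and \eqref{it} are these two computations. The only
addition is the shift \eqref{shift}, which moves the origin from the argument
of one field to that of another.

This also accounts for the factor $q(\uu+\z-\w)^L$ in \eqref{jac}. When $a$,
$b$, $c$ are placed at $\uu+\z-\w$, $\uu$, $0$, it is the polynomial that
allows the field of $c$ to pass the field of $a$. The condition
$L\geqslant N(a,c)$ is just the locality axiom for this pair.

\end{document}
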